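\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}

\begin{document}
\title{A Short Proof of the Choie-Eholzer Theorem on\\
       Rankin-Cohen Operators for Jacobi Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every integer $v\ge0$ Choie and Eholzer found a family of bilinear
differential operators, depending on a complex parameter $X$, which map
$J_{k,m}\times J_{k',m'}$ to $J_{k+k'+v,m+m'}$. We give a short and
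self-contained proof of their theorem. The commutator of the heat operator
with one first order operator reduces it, for even and odd $v$ at once, to the
identity $m(1-m'X)+m'(1+mX)=m+m'$. As an application we recover B\"ocherer's
count of the covariant bilinear operators on Jacobi forms.
\end{abstract}

\section{Introduction and results}
\label{intro}

The derivative of a modular form is in general not modular, but the work of
R.~Rankin \cite{R} and H.~Cohen \cite{C} shows that suitable bilinear
combinations of derivatives are (see also D.~Zagier \cite{Z}). Y.~Choie and
W.~Eholzer \cite{CE} found the corresponding combinations for Jacobi forms.
There the part of the derivative is played by the heat operator
$$ L_m = 8\pi i m\,\partial_\tau-\partial_z^2 . $$

The purpose of this paper is to give a simpler proof of their main theorem
\cite[Theorem~1.1]{CE}. With the notation $(a)_n=a(a-1)\cdots(a-n+1)$ it can
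be stated as follows.

\begin{thm}[Choie-Eholzer]
\label{main}
Let $f\in J_{k,m}$, $f'\in J_{k',m'}$ and $X\in\C$, and let $v=2l+\eps$ with
an integer $l\ge0$ and $\eps\in\{0,1\}$. Put
$$ g*g'=\begin{cases} g\,g' & (\eps=0),\\
        m\,g\,\partial_zg'-m'\,(\partial_zg)\,g' & (\eps=1),\end{cases} $$
and
$$ [f,f']_{X,v}=\sum_{r+s+p=l}C_{r,s,p}\,(1-m'X)^r(1+mX)^s\,
   L_{m+m'}^p\big(L_m^rf*L_{m'}^sf'\big), $$
where
$$ C_{r,s,p}=\frac{(\alpha+l)_{s+p}}{r!}\cdot\frac{(\beta+l)_{r+p}}{s!}\cdot
   \frac{(-\gamma-l)_{r+s}}{p!} $$
with $\alpha=k-\frac32$, $\beta=k'-\frac32$ and $\gamma=k+k'+\eps-\frac32$.
Then $[f,f']_{X,v}$ belongs to $J_{k+k'+v,m+m'}$, and it is a cusp form if
$v\ge1$.
\end{thm}

This is the operator of \cite{CE}, with the sum over the $z$-derivatives
collected in the product $*$. The indices $m$ and $m'$ may be zero.
Cuspidality is stated in \cite{CE} for $v>1$; the case $v=1$ costs one more
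sentence.

The operator with $v=1$ goes back to \cite[Theorem 9.5]{EZ}, and one operator
for each even $v$ to \cite{Ch1}. For the general case there are two proofs in
\cite{CE}. The first inserts the transformation law of $L_m^r$ from \cite{Ch1}
into the bracket and verifies the resulting multiple binomial sum by
interpolation in $\gamma$. The second rests on two results of \cite{Ch2}: one
lifts a Jacobi form to a power series with a functional equation, and the other
extracts Jacobi forms from any such series. S.~B\"ocherer \cite{Boe} studied the
space of all covariant operators by means of Maa{\ss} operators. Recently
M.~Raum and A.~Shepler \cite{RS} constructed other families in this space, for
$k,k'\ge2$ and $m,m'>0$, from pseudodifferential operators and a Casimir
operator.

Our proof needs no transformation law for the heat operator, no binomial
summation and no lifting. We move a single first order operator through the
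bracket. Each of the three powers of a heat operator leaves an error term.
These terms turn out to be one and the same sum, multiplied by $m(1-m'X)$,
$m'(1+mX)$ and $-(m+m')$, respectively, and so they cancel.

The idea of working infinitesimally is not new. For elliptic modular forms it
is the classical argument with lowest weight vectors of $\mathfrak{sl}_2$ (see
\cite[\S1.3]{KP}), which is our model. The commutator in Lemma~\ref{comm} is the
infinitesimal form of the transformation laws in \cite[\S3]{EZ} and \cite{Ch1},
and the Lie algebra behind it is treated in \cite{BS,CR}. Recursions for the
$C_{r,s,p}$ also occur in \cite[\S7]{CE}, where they serve to show that a
polynomial attached to Siegel forms is harmonic. What we add is the observation
that the infinitesimal argument applies directly to the triple sum above, for
all $X$ and both parities of $v$. None of these earlier results is used in the
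proof.

The same calculation shows that there are no further operators. Call a bilinear
holomorphic differential operator on $\HH\times\C$ \emph{covariant} if it
intertwines the slash operators of $\SL(2,\R)$ and $\R^2$ (see \S\ref{jacobi}),
taken with weight and index $k,m$ and $k',m'$ on its arguments and
$k+k'+v,\,m+m'$ on its value.

\begin{thm}
\label{dim}
For any integers $k,k'$ and $m,m'>0$ the covariant operators form a space of
dimension $\lfloor v/2\rfloor+1$, spanned by the $[\cdot,\cdot]_{X,v}$ with
$X\in\C$.
\end{thm}

The dimension formula is due to B\"ocherer \cite{Boe}. It is quoted in
\cite[Theorem 2.3]{CE}, together with the spanning property, for large weights
and indices.

In \S\ref{jacobi} we fix the notation. The whole proof of Theorem~\ref{main} is
in \S\ref{proofmain}. Theorem~\ref{dim} is deduced in \S\ref{proofdim}, and
\S\ref{remarks} collects a few remarks.

\section{Jacobi forms}
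\label{jacobi}

We follow \cite[\S1]{EZ}. Let $\HH$ be the upper half plane and let $k$ and
$m\ge0$ be integers. For a holomorphic function $f$ on $\HH\times\C$, a matrix
$M=\mat abcd\in\SL(2,\R)$ and $Y=(\lambda,\nu)\in\R^2$ put
\begin{align*}
(f|_{k,m}M)(\tau,z)&=(c\tau+d)^{-k}\,e^{-2\pi imcz^2/(c\tau+d)}\,
   f\Big(\frac{a\tau+b}{c\tau+d},\frac z{c\tau+d}\Big),\\
(f|_mY)(\tau,z)&=e^{2\pi im(\lambda^2\tau+2\lambda z)}\,f(\tau,z+\lambda\tau+\nu).
\end{align*}
The first formula defines a right action of $\SL(2,\R)$.

\begin{df}
The space $J_{k,m}$ of Jacobi forms of weight $k$ and index $m$ consists of the
holomorphic $f$ which are fixed by all $M\in\SL(2,\Z)$ and $Y\in\Z^2$ and whose
Fourier series
$$ f=\sum_{n,\rho\in\Z}a(n,\rho)\,q^n\zeta^\rho
   \qquad(q=e^{2\pi i\tau},\ \zeta=e^{2\pi iz}) $$
contains only terms for which $\mat{2n}{\rho}{\rho}{2m}$ is positive
semi-definite. If only positive definite matrices occur, $f$ is a cusp form.
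\end{df}

The group $\SL(2,\R)$ is generated by the translations $\mat1t01$ and the
matrices $U_t=\mat10{-t}1$, $t\in\R$. The latter act by
$$ (f|_{k,m}U_t)(\tau,z)=(1-t\tau)^{-k}\,e^{2\pi imtz^2/(1-t\tau)}\,
   f\Big(\frac\tau{1-t\tau},\frac z{1-t\tau}\Big). $$
The derivative of this expression at $t=0$ is $E_{k,m}f$, where
$$ E_{k,m}=\tau^2\partial_\tau+\tau z\,\partial_z+k\tau+2\pi imz^2 . $$
Since $U_{t+u}=U_tU_u=U_uU_t$, it follows that for all $t$
\begin{equation}
\label{flow}
\partial_t(f|_{k,m}U_t)=E_{k,m}(f|_{k,m}U_t)=(E_{k,m}f)|_{k,m}U_t .
\end{equation}

\section{An infinitesimal proof of Theorem \ref{main}}
\label{proofmain}

We first record how $E_{k,m}$ passes through the two ingredients of the bracket.

\begin{lem}
\label{comm}
For all weights and indices, all $n\ge0$ and all holomorphic $g,g'$ one has
\begin{gather}
L_m^nE_{k,m}=E_{k+2n,m}L_m^n+8\pi im\,n\,(k-\tfrac32+n)\,L_m^{n-1},
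\label{heat}\\
(E_{k,m}g)*g'+g*(E_{k',m'}g')=E_{k+k'+\eps,m+m'}(g*g').
\label{leibniz}
\end{gather}
\end{lem}

\begin{proof}
Write $E_k$ for $E_{k,m}$. The product rule gives the first two of the operator
identities
\begin{align*}
\partial_\tau E_k&=E_{k+2}\,\partial_\tau+z\partial_z+k,\\
\partial_zE_k&=E_{k+1}\,\partial_z+4\pi imz,\\
\partial_z^2E_k&=E_{k+2}\,\partial_z^2+8\pi im\,(z\partial_z+\tfrac12),
\end{align*}
and the third is the second applied twice. Hence
$L_mE_k=E_{k+2}L_m+8\pi im(k-\frac12)$. Using this $n$ times we obtain
(\ref{heat}), because $\sum_{j=0}^{n-1}(k+2j-\frac12)=n(k-\frac32+n)$.

For $\eps=0$ formula (\ref{leibniz}) is the product rule. For $\eps=1$ apply
this case to $g\,\partial_zg'$ and $(\partial_zg)\,g'$ and use the identity for
$\partial_zE_k$. The two sides then differ by
$(m\cdot4\pi im'z-m'\cdot4\pi imz)\,gg'=0$.
\end{proof}

\begin{prop}
\label{cov}
For all holomorphic $f,f'$ on $\HH\times\C$ and all $M\in\SL(2,\R)$ one has
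$$ [\,f|_{k,m}M,\ f'|_{k',m'}M\,]_{X,v}=[f,f']_{X,v}\,|_{k+k'+v,m+m'}M . $$
\end{prop}

\begin{proof}
Put $x=1-m'X$, $y=1+mX$ and $\delta=-\gamma-2l$. The numbers
$c_n(a)=(a+l)_{l-n}/n!$, $0\le n\le l$, satisfy
\begin{equation}
\label{shift}
n(a+n)\,c_n(a)=c_{n-1}(a)\qquad(1\le n\le l),
\end{equation}
and by definition $[\cdot,\cdot]_{X,v}$ is the operator
$$ B=\sum_{r+s+p=l}c_r(\alpha)c_s(\beta)c_p(\delta)\,x^ry^s\,T_{r,s,p},
   \qquad T_{r,s,p}(f,f')=L_{m+m'}^p\big(L_m^rf*L_{m'}^sf'\big). $$
For any bilinear operator $T$ define the bilinear operator $\Delta T$ by
$$ 8\pi i\,(\Delta T)(f,f')=T(E_{k,m}f,f')+T(f,E_{k',m'}f')
   -E_{k+k'+v,m+m'}\,T(f,f'). $$

Let $T=T_{r,s,p}$ with $r+s+p=l$. In the first two terms move $E$ outwards:
through $L_m^r$ and $L_{m'}^s$ by (\ref{heat}), through $*$ by (\ref{leibniz}),
and through $L_{m+m'}^p$ by (\ref{heat}) again. The last step starts from the
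weight $w=k+k'+\eps+2r+2s$, for which $w-\frac32+p=-(\delta+p)$. Therefore
\begin{equation}
\label{three}
\begin{split}
\Delta T_{r,s,p}={}&m\,r(\alpha+r)\,T_{r-1,s,p}+m'\,s(\beta+s)\,T_{r,s-1,p}\\
                   &-(m+m')\,p(\delta+p)\,T_{r,s,p-1},
\end{split}
\end{equation}
where a term with a subscript $-1$ has coefficient zero and is omitted. Insert
this in $\Delta B$. By (\ref{shift}) the three resulting sums are multiples of
a single one:
\begin{equation}
\label{key}
\Delta B=\big(mx+m'y-(m+m')\big)
  \sum_{r+s+p=l-1}c_r(\alpha)c_s(\beta)c_p(\delta)\,x^ry^s\,T_{r,s,p}.
\end{equation}
As $mx+m'y=m+m'$, we conclude that $\Delta B=0$.

Now put $f_t=f|U_t$ and $f'_t=f'|U_t$, each slash being taken with the
appropriate weight and index. By (\ref{flow}) and the chain rule,
$$ \partial_t\big(B(f_t,f'_t)\,|\,U_{-t}\big)
   =8\pi i\,(\Delta B)(f_t,f'_t)\,|\,U_{-t}=0 . $$
So $B(f_t,f'_t)|U_{-t}=B(f,f')$, which is the assertion for $M=U_t$. For
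$M=\mat1t01$ it holds because $B$ has constant coefficients, and these matrices
together generate $\SL(2,\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $h=[f,f']_{X,v}$, $K=k+k'+v$ and $N=m+m'$. By Proposition~\ref{cov} the
function $h$ is fixed by $\SL(2,\Z)$. In particular
$$ h(\tau,z)=\tau^{-K}e^{-2\pi iNz^2/\tau}\,h(-1/\tau,z/\tau). $$
Like $f$ and $f'$, it has period $1$ in $z$. Replacing $z$ by $z+\lambda\tau$
with $\lambda\in\Z$ in this equation therefore gives
$h(\tau,z+\lambda\tau)=e^{-2\pi iN(\lambda^2\tau+2\lambda z)}h(\tau,z)$. Thus
$h$ is fixed by $\Z^2$ as well.

The Fourier series of $h$ can be computed term by term. Let $q^n\zeta^\rho$ and
$q^{n'}\zeta^{\rho'}$ occur in $f$ and $f'$, with positive semi-definite
matrices $A=\mat{2n}\rho\rho{2m}$ and $A'=\mat{2n'}{\rho'}{\rho'}{2m'}$. Since
$L_m(q^n\zeta^\rho)=(2\pi i)^2\det(A)\,q^n\zeta^\rho$, the operator $T_{r,s,p}$
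sends this pair to
$$ (2\pi i)^v\,(m\rho'-m'\rho)^\eps\,\det(A)^r\det(A')^s\det(A+A')^p\;
   q^{n+n'}\zeta^{\rho+\rho'} . $$
The matrix of this term is $A+A'$, which is positive semi-definite. Hence
$h\in J_{K,N}$.

Suppose that $(A+A')u=0$ for a real vector $u\ne0$. Then $Au=A'u=0$ by
semi-definiteness, so all three determinants vanish. So does $m\rho'-m'\rho$,
since $(\rho,2m)$ and $(\rho',2m')$ are both orthogonal to $u$. For $v\ge1$ one
of the exponents $\eps,r,s,p$ is positive, and the term is zero. Hence $h$ is
then a cusp form.
\end{proof}

\section{A proof of Theorem \ref{dim}}
\label{proofdim}

In this section we read (\ref{three}) as a recursion for the coefficients of an
unknown operator.

\begin{proof}[Proof of Theorem \ref{dim}]
A covariant operator $T$ commutes with real translations of $\tau$ and $z$, so
its coefficients are constant. It is thus a polynomial in
$\partial_\tau,\partial_z,\partial'_\tau,\partial'_z$, where the primed
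derivatives act on the second argument. As $m,m'>0$, we may use instead the
independent variables
$$ L=8\pi im\partial_\tau-\partial_z^2,\quad
   L'=8\pi im'\partial'_\tau-(\partial'_z)^2,\quad
   W=m\partial'_z-m'\partial_z,\quad V=\partial_z+\partial'_z . $$
Conjugation by $|_m(\lambda,0)$ replaces $\partial_z$ by
$\partial_z+4\pi im\lambda$ and $\partial_\tau$ by
$\partial_\tau+\lambda\partial_z+2\pi im\lambda^2$, and similarly for the second
argument. This fixes $L,L',W$ and adds $4\pi i(m+m')\lambda$ to $V$. So
covariance under $\R^2$ means precisely that $V$ does not occur. The diagonal
matrices force $T$ to be homogeneous of degree $v$, where $L,L',W$ have degrees
$2,2,1$.

The heat operator $L''$ of index $m+m'$, applied to a product, is
$$ L''=\frac{m+m'}m\,L+\frac{m+m'}{m'}\,L'+\frac{W^2}{mm'} . $$
Hence the operators $T_{r,s,p}=W^\eps L^r(L')^s(L'')^p$ are linearly independent
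and do not involve $V$. With Proposition~\ref{cov} this shows that the brackets
are covariant. It also follows that every covariant operator has the form
$T=\sum_{r+s+p=l}b_{r,s,p}T_{r,s,p}$.

Covariance under $U_t$ gives $\Delta T=0$. By (\ref{three}) this says that, for
$r+s+p=l-1$,
\begin{multline*}
(m+m')(p+1)(\delta+p+1)\,b_{r,s,p+1}\\
 =m(r+1)(\alpha+r+1)\,b_{r+1,s,p}+m'(s+1)(\beta+s+1)\,b_{r,s+1,p}.
\end{multline*}
Since $\delta\notin\Z$, the $l+1$ numbers $b_{r,l-r,0}$ determine $T$. For
$[\cdot,\cdot]_{X,v}$ they are $C_{r,l-r,0}\,x^ry^{l-r}$, and
$C_{r,l-r,0}\ne0$ because $\alpha,\beta,\delta\notin\Z$. The quotient
$x/y=(1-m'X)/(1+mX)$ takes infinitely many values, so by Vandermonde's
determinant these vectors span $\C^{l+1}$.
\end{proof}

\section{Concluding remarks and an open question}
\label{remarks}

\begin{enumerate}
\item Formula (\ref{key}) holds for arbitrary $x$ and $y$. It explains the
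parameter $X$ as a coordinate on the line $mx+m'y=m+m'$.

\item The point $x=y=1$, that is $X=0$, lies on this line for all $m$ and $m'$.
This is the operator which is applied in \cite[\S6]{CE} to Fourier-Jacobi
expansions to obtain the Rankin-Cohen operators for Siegel forms of degree $2$.
That deduction needs Theorem~\ref{main} for index $0$ too, a case which
\S\ref{proofmain} covers because it never divides by an index.

\item For Jacobi forms of higher degree the scalar heat operator is a
determinant, and its commutators with the analogues of $E_{k,m}$ bring in
minors. Is there still a factorisation as simple as (\ref{key})?
\end{enumerate}

\end{document}
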